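\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Topological degeneracy and a diverging correlation length in the classical monomer-dimer-loop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we prove the topological degeneracy that tensor network simulations have found in the classical monomer-dimer-loop model on the square lattice. Consider first loops with bond energy $\nu$ and monomers with energy $\mu<\nu$. At every temperature $T\ge 1.702(\nu-\mu)$, including $T=\infty$, the dominating eigenvalues of the transfer matrix in the even and odd sectors agree up to a relative error exponentially small in the cylinder width. The string order parameter therefore tends to $1/2$. At $T=(\nu-\mu)/\ln(3/2)$ we obtain the free energy exactly. We also prove that the low-temperature phase ends at a $T_c$ between $1.014(\nu-\mu)$ and $1.702(\nu-\mu)$, where a correlation length diverges at least as fast as $(T_c-T)^{-1/2}$. The transition, and the degeneracy in a window of temperatures, survive the addition of dimers of sufficiently high energy.
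\end{abstract}

\maketitle

\textit{Introduction.---}
A gas of closed loops on a cylinder has two topological sectors, labeled by the parity of the number of bonds that cross a circumference. When the two sectors carry equal weight, the gas has a classical form of topological order \cite{CC}. Li, Li and Chen \cite{LLC} studied this phenomenon in the monomer-dimer-loop (MDL) model on the square lattice. Their tensor network (TN) simulations show a monomer-condensation phase at low temperature and a loop-condensation (LC) phase with two degenerate dominating eigenvalues at high temperature, with a diverging correlation length in between. Similar transitions have since been found in fully packed dimer-loop models by Monte Carlo and scaling arguments \cite{PKD,PD}, and winding sectors have been used to chart the phases of parity-preserving TNs \cite{Usoltcev}.

Rigorous results on related loop models include exponential decay at small bond weight \cite{Taggi}, ordering at large loop weight \cite{CPS}, and macroscopic loops on the honeycomb lattice \cite{CGHP}. They do not give the degeneracy of the MDL model, for which we know of no earlier proof. The difficulty comes from the rule that loops may not touch. It violates the free-fermion condition \cite{FanWu}, and it violates the FKG lattice condition for the Ising spins whose domain walls are the loops. It also remains in force at $T=\infty$, so that $1/T$ is not an expansion parameter.

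In this work, we prove the degeneracy of the monomer-loop model on an explicit half-line of temperatures, with an exponential rate. We also find an exactly solvable temperature, prove that the correlation length diverges at the end of the low-temperature phase, and extend both theorems to dilute dimers. The proofs are given in full in the Supplementary materials.

\textit{Model and method.---}
Each site holds a monomer, belongs to one dimer, or lies on one loop. A monomer has energy $\mu$, a dimer $2u$, and a loop bond $\nu>\mu$. After removing a factor $e^{-\nu/T}$ per site, the partition function is
\begin{equation}
\Xi=\sum_{\{c\}} m^{N_m}z^{N_d},\quad m=e^{(\nu-\mu)/T},\quad z=e^{(\nu-u)/T},
\end{equation}
where $N_m$ and $N_d$ count the sites covered by monomers and by dimers.

Let $M$ be the transfer matrix of one column of a cylinder of width $w$. It is symmetric and nonnegative, and it conserves the parity of the number of loop bonds. Let $\lambda_e$ and $\lambda_o$ be its dominating eigenvalues in the two sectors, and put
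\begin{equation}
\sigma_w=|\ln(\lambda_e/\lambda_o)| .
\end{equation}
This splitting controls both order parameters of Ref.~\cite{LLC}. The gap $\delta=1-\lambda_2/\lambda_1$ between the two largest eigenvalues is at most $\sigma_w$. For normalized eigenvectors the string order parameter is $\Theta_o=\lambda_o/(\lambda_e+\lambda_o)$, so $|\Theta_o-1/2|\le\sigma_w/4$.

We define the correlation length through open strings. Insert one string with its ends at sites $x$ and $y$, and divide the resulting partition function by $\Xi$. Then $1/\xi$ is the supremum of all $\kappa\ge0$ for which this ratio is at most $Ke^{-\kappa|x-y|}$, with a single constant $K$, on all sufficiently large tori with even sides. Distances are measured in the maximum norm.

We use two tools. The first is the expansion of the TN around a fixed point of belief propagation \cite{Nagle,ChCh}; see Ref.~\cite{Midha} for recent rigorous results on such expansions. The second is a representation of the model by perfect matchings of a nonplanar graph, in the manner of Tutte \cite{Tutte}. It lets us exchange alternating paths between two copies of the system \cite{HL,ALW}.

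\textit{Monomer-Loop model.---}
We first set $z=0$. Our main result is the following.

\textbf{Theorem 1.} \textit{Let $1\le m\le 9/5$, that is, $T_*\le T\le\infty$ with $T_*=(\nu-\mu)/\ln(9/5)$. There is a constant $C$ such that}
\begin{equation}
\sigma_w\le C\,(0.99)^w .\label{main}
\end{equation}
\textit{In particular, $\delta\to0$ and $\Theta_o\to1/2$ exponentially fast.}

For $m<3$ the site tensor has two fixed points $(1,\pm t)$, with $t^2=1-m/3$, which are exchanged by the parity operator. The splitting is controlled by the weight of an interface between them. In the expansion around one fixed point, every convex corner of an interface carries the factor
\begin{equation}
c_2=(2m-3)/9,
\end{equation}
and $|c_2|\le1/9$ in the range of the theorem. Since $c_2$ can be negative, the expansion is not a probability measure. We follow an interface only until it has made four more convex than concave turns, and bound the unexplored remainder with an inequality for matchings. This closes an induction on the volume with explicit constants.

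At $m=3/2$ the corner factor vanishes, and the model has a disorder point of the kind studied in Refs.~\cite{PE,Baxter}. On the $\pi/4$ tilted lattice a site acts on its two incoming legs as
\begin{align}
|00\rangle&\mapsto m|00\rangle+|11\rangle,\qquad |11\rangle\mapsto|00\rangle,\nonumber\\
|01\rangle&\mapsto|01\rangle+|10\rangle,\qquad |10\rangle\mapsto|01\rangle+|10\rangle .
\end{align}
For $m=3/2$ and $\varphi_\pm=|0\rangle\pm|1\rangle/\sqrt2$, it sends $\varphi_\pm\otimes\varphi_\pm$ to $2\varphi_\pm\otimes\varphi_\pm$. On a tilted cylinder with $w$ sites per layer, the vectors $\varphi_+^{\otimes2w}\pm\varphi_-^{\otimes2w}$ are therefore eigenvectors. Each is strictly positive in its own sector, and hence dominating there. Thus, at $T=(\nu-\mu)/\ln(3/2)$, the two sectors of the tilted cylinder are exactly degenerate for every width, and the free energy per site is
\begin{equation}
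f=\nu-T\ln2 .
\end{equation}

We next describe how the low-temperature phase ends.

\textbf{Theorem 2.} \textit{There is a temperature $T_c$ with}
\begin{equation}
1.014\le T_c/(\nu-\mu)\le1.702
\end{equation}
\textit{such that $\xi<\infty$ for $T<T_c$ and $\xi=\infty$ at $T_c$. For $T<T_c$ one has $\liminf\sigma_w\ge1/\xi>0$ along even widths. As $T\uparrow T_c$, one has $\xi\ge c\,(T_c-T)^{-1/2}$ for some $c>0$.}

The simulations give $T_c\approx1.157(\nu-\mu)$ \cite{LLC}. Theorem 2 excludes a transition at which $\xi$ stays bounded.

\textit{Monomer-Dimer-Loop model.---}
With dimers we have the following.

\textbf{Theorem 3.} \textit{(a) There is $z_0>0$ such that Eq.~\eqref{main} holds for $1\le m\le9/5$ and $z\le z_0$, with $C$ depending on the parameters.}

\textit{(b) In the region $m\ge1$, $z^2\le1/2$, one has $\liminf\sigma_w\ge1/\xi$ along even widths, and $\xi<\infty$ if $m>2.68$. The set where $\xi=\infty$ is closed, and $\xi\ge c\,d^{-1/2}$ at small distance $d$ from it in the $(m,z^2)$ plane.}

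Theorem 2 follows from these statements. By Theorem 1 and part (b), $\xi=\infty$ at $T_*$. We take for $T_c$ the lowest temperature with $\xi=\infty$, and it lies between $(\nu-\mu)/\ln2.68$ and $T_*$. The same argument proves Theorem 2 for the MDL model whenever $u\ge\nu+T_*\ln(1/z_0)$.

Part (b) applies the method of Glimm and Jaffe \cite{GJ} to the matching representation. The closest result for matchings is the Simon--Lieb inequality of Heeney, Lis, Ryan and Ueltschi \cite{HLRU}, who use it to show that exponential decay is an open condition in the quantum XY model.

\textit{Conclusion and outlook.---}
We have proved that the monomer-loop model has degenerate topological sectors from $T_*$ up to infinite temperature, and that its low-temperature phase ends with a diverging correlation length. The degeneracy in a window of temperatures and the transition are both stable against dilute dimers.

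Some findings of Ref.~\cite{LLC} remain unproved. Our degeneracy bound does not cover $T_c\le T<T_*$, and we do not bound the distance to the third eigenvalue or the singularity of the specific heat. We also do not estimate $z_0$. For the simulated values $\mu=0$, $\nu=1$, $u=3$, we therefore obtain only Theorem 3(b), whose region contains the observed transition.

\onecolumngrid
\begin{center}
{\bf\large Supplementary materials}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Matching representation}

Let $z^2\le1/2$, and put $p_1=\frac12\sqrt{1-2z^2}$ and $p_2=\frac12-p_1$. Replace each site by two nodes, called \emph{slots}, joined by an edge of weight $m$. For each lattice edge $xy$, join every slot of $x$ to every slot of $y$ with weight $p_2$. Add also two auxiliary nodes, joined to each other with weight $1$. Join one of them to both slots of $x$ and the other to both slots of $y$, with weight $\sqrt{p_1}$.

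A perfect matching uses each lattice edge at most twice. A single use, between given slots, has weight $p_1+p_2=1/2$. Each site of a loop can assign its slots in two ways, so a loop has total weight $1$. A double use has weight $4p_1p_2+2p_2^2=z^2$ and represents a dimer. The matchings therefore sum to $\Xi$.

A boundary leg $l$ that carries a loop bond with fugacity $t_l$ is represented by one more node. This node is joined to both slots of its site with weight $t_l/\sqrt2$ and may stay unmatched. We write $n_l\in\{0,1\}$ for the occupation of the leg.

The next lemma is a form of the entropic independence of monomers \cite{AASV,AJKPV}. We include the short proof.

\textbf{Lemma 1.} \textit{On any finite set of sites with positive boundary fugacities, and for any real functions $f_l$,}
\begin{equation}
\Big|\Big\langle\prod_l f_l(n_l)\Big\rangle\Big|\le\prod_l\langle f_l^2\rangle^{1/2}.
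\end{equation}

\textit{Proof.} Take two independent matchings. Their symmetric difference consists of cycles and of paths that join two boundary nodes. Exchanging the two matchings along any component preserves the weight. Given their union, $\sum_l\gamma_l(n_l-n_l')$ is thus a sum over paths of terms $\pm\gamma_l\pm\gamma_{l'}$, each multiplied by an independent fair sign. Its mean square is at most $2\sum_l\gamma_l^2\,\mathrm{Prob}(n_l\ne n_l')$. Hence, for all fugacities and all functions $k_l(n_l)$,
\[
\mathrm{Var}\sum_lk_l\le2\sum_l\mathrm{Var}\,k_l .
\]
For positive functions $y_l$, let $\Phi(y)=\ln\langle\prod_l y_l(n_l)^{1/2}\rangle$. Its second derivative in the direction $(k_ly_l)$ is $\frac14\mathrm{Var}\sum_lk_l-\frac12\sum_l\langle k_l^2\rangle$, evaluated with modified fugacities. This is nonpositive, so $\Phi$ is concave and $\Phi(y)\le\frac12\sum_l(\langle y_l\rangle-1)$. Take $y_l=f_l^2/\langle f_l^2\rangle$, passing to a limit if $f_l$ has a zero. $\square$

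\section{Tensor network representation and contour weights}

In this part and the next two, $z=0$ and the lattice is the cylinder $\mathbb Z\times\mathbb Z_w$. Put $\tau=1-m/3\in[2/5,2/3]$ and $t=\sqrt\tau$. On each leg we use the orthonormal basis
\[
e_0=\frac{(1,t)}{\sqrt{1+\tau}},\qquad e_1=\frac{(t,-1)}{\sqrt{1+\tau}} .
\]
Let $F$ be the site tensor multiplied by $(1+\tau)/3$. Its components in this basis depend only on the number $k$ of legs carrying $e_1$. They are determined by
\[
m(1+ts)^4+6(1+ts)^2(t-s)^2=3(1+\tau)\sum_k\binom4k c_ks^k,
\]
which gives
\begin{equation}
c_0=1,\qquad c_1=0,\qquad c_2=\frac{1-2\tau}3,\qquad c_3=t(1-\tau),\qquad c_4=\tau(2-\tau).
\end{equation}

For a finite set $\Lambda$, let $Z(\Lambda)>0$ be the contraction of $F$ over $\Lambda$ with all boundary legs closed by $e_0$. This is the model with boundary fugacity $t$. Replacing $e_0$ by $e_1$ on a leg $l$ multiplies $Z(\Lambda)$ by $\langle\eta_l\rangle_\Lambda$, where $\eta_l=t$ if $n_l=0$ and $\eta_l=-1/t$ if $n_l=1$. We call a site \emph{outer} if it is connected, by nearest-neighbor steps outside $\Lambda$, to a cycle outside $\Lambda$ that winds around the cylinder.

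\textbf{Lemma 2.} \textit{Let $q=1.007$ and $\epsilon=0.046$, and let $w$ be large enough. If a leg $l$ joins $v\in\Lambda$ to an outer site, then}
\begin{align}
q^{-1}\le Z(\Lambda)/Z(\Lambda\setminus v)&\le q,\label{ratio}\\
|\langle\eta_l\rangle_\Lambda|&\le\epsilon t.\label{marg}
\end{align}

The proof, in the next part, is an induction on $|\Lambda|$ in the spirit of Dobrushin \cite{Dobrushin}. Here we derive the estimates that follow once the lemma is known for the domains involved.

\emph{Boundary vectors.} The probabilities of $n_l=0$ and $n_l=1$ are $e_0(0)^2(1+t\langle\eta_l\rangle)$ and $e_0(1)^2(1-\langle\eta_l\rangle/t)$. By Eq.~\eqref{marg}, each is at most $r^2e_0(n_l)^2$, with $r=1.023$. Now close $k$ legs that lead to outer sites by unit vectors $\phi_l$ instead of $e_0$. Lemma 1, with $f_l=\phi_l/e_0$, gives
\begin{equation}
|Z(\Lambda;\phi_1,\dots,\phi_k)|\le r^kZ(\Lambda).\label{legs}
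\end{equation}
The bound is unchanged if other boundary legs carry signs $(-1)^{n_l}$.

\emph{Contours.} Write $F=S+B$ with $S=e_0^{\otimes4}$, and expand the product over $\Lambda$. A site is \emph{marked} if it carries $B$. All other sites, including those outside $\Lambda$, are unmarked.

A contour runs on the dual lattice with unmarked sites on its left and marked sites on its right. After each step we examine the site ahead on the left. If it is marked, the contour turns left. Otherwise we examine the site ahead on the right, and the contour goes straight if that site is marked and turns right if it is not. The examined unmarked sites form a connected set, and every examined marked site is adjacent to it.

The rule is reversible, so every contour closes. With its corners rounded it is a simple curve. Define its \emph{level} $\ell$ as the number of right turns minus the number of left turns made so far. A contour that winds around the cylinder closes at level $0$. A contractible contour that starts beside an outer site cannot enclose that site, so it closes at level $4$.

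A \emph{pass} is a maximal sequence of consecutive steps along one marked site. Successive passes meet at a \emph{joint}, which is either straight (type $0$) or a left turn (type $1$). At a straight joint the two marked sites are neighbors, and we call the edge between them a \emph{chain edge}.

Let $K(\alpha,\beta)$ be the three-leg tensor whose components are $\alpha$ if exactly two legs carry $e_1$, $\beta$ if all three do, and zero otherwise. Closing one leg of $B$ with $e_0$ leaves $K(c_2,c_3)$. Closing two legs leaves $c_2\,e_1\otimes e_1$, and closing three gives zero. So only passes of one step (type I) and of two steps (type V) contribute. A site is passed at most twice, and if it is passed twice, both passes are of type I.

\emph{Weights.} Fix the course of a contour up to some point, and sum over the sites not yet examined. This restores $F$ on them. Let $R$ be the set of examined sites in $\Lambda$.

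To bound the result, label the chain edges by $e_0$ or $e_1$. Then expand the tensor of each marked site of $R$, in its remaining legs, as a linear combination of products of unit vectors. Each remaining leg either meets another unit vector or is a boundary leg of $\Lambda\setminus R$. By Eq.~\eqref{legs} it costs at most $r$. Every chain edge belongs to two sites, so repeated use of the Cauchy--Schwarz inequality bounds the sum over labels by a product of site norms. The norm of a site is obtained by adding the absolute values of its coefficients for each labeling, and then taking the Euclidean norm over labelings.

Put $a=|c_2|$ and $b=c_3$. With $e_0$ on one leg, $K(c_2,c_3)$ reduces to $c_2\,e_1\otimes e_1$. With $e_1$ on that leg, it reduces to the matrix with rows $(0,c_2)$ and $(c_2,c_3)$, whose singular values add up to $\sqrt{4a^2+b^2}$. Consider a site that is passed once, with $j$ left turns among its two joints. For type V it has $j$ remaining legs and norm $a$. For type I it has $1+j$ remaining legs and norm at most $s_j$, where
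\begin{equation}
s_0=\sqrt{3a^2+b^2},\qquad s_1=\sqrt{5a^2+b^2},\qquad s_2=a+\sqrt{4a^2+b^2}.
\end{equation}

We enlarge these bounds in two ways. First, we replace the concave function $b(\tau)$ by its tangent at $\tau=2/3$,
\[
\bar b=\frac{\sqrt6}9+\frac{\sqrt6}4\Big(\frac23-\tau\Big).
\]
Second, we replace $s_j$ by $\max(s_j,1/3)$. The resulting $s_j$ are convex in $\tau$. A site that is passed twice has at most two remaining legs and norm $a\le1/9$, so it is bounded by the product of the bounds for its two passes.

Finally, each site removed from the domain costs a factor $q$, by Eq.~\eqref{ratio}. A pass examines one marked site, a straight joint one unmarked site, and a right turn two unmarked sites. We therefore give weight $q$ to a straight joint, weight $1$ to a left turn, and weights
\begin{equation}
I_j=q\,r^{1+j}s_j,\qquad V_j=q^3r^ja
\end{equation}
to the passes. Their values at the endpoints, rounded up, are
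\[
\begin{array}{c|ccc|ccc}
\tau&I_0&I_1&I_2&V_0&V_1&V_2\\\hline
2/3&0.3434&0.3884&0.4986&0.1135&0.1161&0.1188\\
2/5&0.4642&0.4851&0.5629&0.0681&0.0697&0.0713
\end{array}
\]

Give a further factor $\zeta$ to each right turn and $1/\zeta$ to each left turn. A joint followed by a pass is then described by the matrix
\[
N=\begin{pmatrix}qN_0&qN_1\\N_1/\zeta&N_2/\zeta\end{pmatrix},\qquad N_j=I_j+\zeta V_j,
\]
whose indices are the types of this joint and the next. By convexity the $N_j$ are bounded by their endpoint values. Substitution then gives $Nh\le gh$, componentwise, in the following two cases:
\begin{equation}
\begin{array}{c|ccc|c|c}
\zeta&N_0\le&N_1\le&N_2\le&h=(h_0,h_1)&g\\\hline
3.5&0.741&0.795&0.915&(3.2,\,1)&0.997\\
2.5&0.635&0.679&0.796&(2.27,\,1)&0.941
\end{array}\label{table}
\end{equation}

\section{Ratios of partition functions}

We now prove Lemma 2 for $\Lambda$, assuming it for all smaller domains. Let $Z_{\alpha\beta}$ be the network on $\Lambda$ in which the site $v$, together with its leg $l$, is replaced by $K(\alpha,\beta)$. Put $s=|\alpha|+\sqrt{4\alpha^2+\beta^2}$ and $\zeta=3.5$. We claim that, for bounded $\alpha$ and $\beta$,
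\begin{equation}
\frac{|Z_{\alpha\beta}|}{Z(\Lambda\setminus v)}\le\zeta^{-4}\Big[\max\big(1.09\,s,\;4.85\,|\alpha|\big)+3.78\,|\alpha|\Big]+O(0.997^w),\label{claim}
\end{equation}
uniformly in $\Lambda$.

Regard $v$ as marked, and follow the contour that starts with the step across $l$. Stop at the first of the following events:
\begin{itemize}
\item[(A)] the level reaches $4$;
\item[(B)] a joint leads back to $v$ at level $3$;
\item[(C)] the contour closes after winding around the cylinder.
\end{itemize}
A contractible contour closes at level $4$, so one of these events always occurs. The examined sites other than $v$ can be removed from $\Lambda\setminus v$ one by one, each next to an outer site. The induction hypothesis therefore justifies the weights of the previous part.

Let $\ell_0\in\{0,1\}$ be the level after the first pass, and let $W$ be the product of the weights of the later joints and passes. Suppose that a course has just completed a pass at level $\ell$, and that its next joint has type $i$. Assign to it the value $W\zeta^\ell h_i$. By the first line of Eq.~\eqref{table}, the values of its continuations by one pass add up to at most $g$ times its own value. For each $\ell_0$ the initial values add up to $4.2\,\zeta^{\ell_0}$.

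In case (A) the last pass is of type V and is not at $v$. If it is entered by a joint of type $i$, we give it the weight $V_{i+1}$, since its forward leg is not known to be a chain edge. The two choices of the next joint then have total value $(h_0/r+h_1)W\zeta^4\ge4.128\,W\zeta^4$. In case (B) we include the last joint in $W$, and the value is at least $(h_0/q)W\zeta^3\ge3.177\,W\zeta^3$. No stopped course continues another, so
\begin{equation}
4.128\,\zeta^4\sum_{\rm (A)}W+3.177\,\zeta^3\sum_{\rm (B)}W\le4.2\,\zeta^{\ell_0}.\label{budget}
\end{equation}

It remains to include the factor for $v$.
\begin{itemize}
\item If $\ell_0=0$, the factor is at most $r^3s$ in case (A). This also covers an intermediate second pass at $v$, because that pass has weight at least $1/3$ and $s\ge3|\alpha|$. In case (B), $v$ has two unmarked neighbors and the factor is at most $r^2|\alpha|$.
\item If $\ell_0=1$, the factor is at most $r^2q^2|\alpha|$ in case (A). It is zero in case (B), where $v$ has three unmarked neighbors.
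\end{itemize}
Together with Eq.~\eqref{budget}, these two cases give the two terms in the bracket of Eq.~\eqref{claim}.

In case (C) the contour has at least $w$ passes, since a pass advances at most one unit around the cylinder. It ends at level $0$. These courses therefore contribute $O(g^w)$, which proves the claim.

To prove Eq.~\eqref{ratio}, note that $Z(\Lambda)-Z(\Lambda\setminus v)=Z_{c_2c_3}$. With $\bar b$ in place of $c_3$, the bracket in Eq.~\eqref{claim} is convex in $\tau$. It is below $0.96$ at $\tau=2/3$ and below $0.83$ at $\tau=2/5$. Since
\[
0.96\,\zeta^{-4}<0.0064<1-q^{-1},
\]
Eq.~\eqref{ratio} follows for large $w$.

To prove Eq.~\eqref{marg}, close the leg $l$ with $e_1$. The tensor left at $v$ is $K(c_3,c_4)$ plus three terms, each with coefficient $c_2$ and a single leg $e_1$. By the induction hypothesis, each of these three terms contributes at most $a\epsilon t\,Z(\Lambda\setminus v)$. It vanishes if the leg in question leaves $\Lambda$. The ratio $c_4/c_3$ increases with $\tau$ and equals $\sqrt{32/3}$ at $\tau=2/3$, so $s\le4.83\,c_3$. Equations~\eqref{claim} and \eqref{ratio} now give
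\[
|\langle\eta_l\rangle_\Lambda|/t\le q\big[3a\epsilon+0.0603\,(1-\tau)\big]+O(0.997^w).
\]
The main term is convex in $\tau$. It is below $0.0458$ at $\tau=2/5$ and below $0.036$ at $\tau=2/3$. Both numbers are less than $\epsilon$, which completes the induction. $\square$

\section{Degeneracy of the even and odd sectors}

In this part we prove Theorem 1. Let $\Lambda$ consist of $L$ columns. Close its left end with $e_0$ and its right end with $e_0^\pm=(1,\pm t)/\sqrt{1+\tau}$, and call the result $Z_L^\pm$. Then $Z_L^\pm=Z_e\pm Z_o$, where $Z_e$ and $Z_o$ are the contributions of the two sectors.

Represent the right boundary of $Z_L^-$ by an extra column of sites that are always marked. Each carries $e_0^-$ on its left leg and $e_0$ on its other legs. A pass on the left of such a site is of type I and has norm $e_0\cdot e_0^-=(1-\tau)/(1+\tau)$. This function is convex and is below $\bar b$ at both endpoints, so the weights $I_j$ still apply. An unexamined site of the extra column only puts a sign on a boundary leg.

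In every term of the expansion, the set $\mathcal W$ of winding contours to the left of the extra column is nonempty. We insert the identity
\[
1=\sum_{\emptyset\ne\Gamma\subset\mathcal W}(-1)^{|\Gamma|+1}
\]
and sum over the terms that contain a given family $\Gamma$ of $k$ contours. The presence of these contours depends only on the sites that they examine. Let $R$ be the set of those sites in $\Lambda$. Our estimate by site norms bounds the sum in terms of $Z(\Lambda\setminus R)$, and we claim that
\begin{equation}
Z(\Lambda\setminus R)\le q^{|R|+6kw}Z_L^+.\label{glue}
\end{equation}

For each contour, choose a column of $\Lambda$ that contains one of its examined sites. Let $D$ be the union of these columns. Both the columns and the examined sets wind around the cylinder. We can therefore apply Eq.~\eqref{ratio} site by site, first starting from $R$ and then starting from $D$:
\[
Z(\Lambda\setminus R)\le q^{kw}Z(\Lambda\setminus(R\cup D))\le q^{kw+|R|}Z(\Lambda\setminus D).
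\]
The last partition function is a product of at most $k+1$ factors $Z^+_{L_i}$. Again by Eq.~\eqref{ratio}, changing a length by one changes such a factor by at most $q^{\pm w}$. For even lengths we have $Z_{L_1}^+Z_{L_2}^+\le Z_{L_1+L_2}^+$, because these numbers are moments of the spectral measure of the squared transfer matrix in the unit vector $e_0^{\otimes w}$. We shorten each piece to an even length, merge the pieces, and extend the result to length $L$. This costs at most $q^{(3k+2)w}\le q^{5kw}$ and proves Eq.~\eqref{glue}.

A winding contour has level $0$, so the factors of $\zeta$ cancel. It has $n\ge w$ passes and $O(Lw)$ possible starting points. For each starting point, the total weight of the contours with $n$ passes is at most $\mathrm{Tr}\,N^n\le2(0.941)^n$, by the second line of Eq.~\eqref{table}. Since $0.941\,q^6<0.982$, summing over $\Gamma$ gives
\begin{equation}
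\frac{|Z_e-Z_o|}{Z_e+Z_o}\le\exp\big[CLw\,(0.982)^w\big]-1.\label{twist}
\end{equation}

In each sector there is a nonnegative dominating eigenvector of unit length. Its overlap with $e_0^{\otimes w}$ is at least the smallest entry of that vector, which is at least $(2/7)^{w/2}$. Normalize $\lambda_e$ and $\lambda_o$ in the same way as $F$. For even $L$ we then have
\[
(2/7)^w\lambda_{e,o}^L\le Z_{e,o}\le\lambda_{e,o}^L,
\qquad\text{so}\qquad
L\sigma_w\le w\ln(7/2)+|\ln(Z_e/Z_o)| .
\]
Choose an even $L$ closest to $(0.985)^{-w}$. The right-hand side of Eq.~\eqref{twist} tends to zero, and we obtain $\sigma_w\le Cw\,(0.985)^w$. This proves Theorem 1. $\square$

\section{Dilute dimers}

We turn to Theorem 3(a). Each leg now has a third state $d$, orthogonal to $e_0$ and $e_1$. The tensor $F$ gains a term of order $z$ with exactly one leg in this state, and we include that term in $B$. Boundary legs closed by $e_0$ carry no dimers, so Lemma 1 still applies. The argument changes in four places.

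First, a vector $\phi=(\phi^0,\phi^1,\phi^d)$ in Eq.~\eqref{legs} may have a dimer component. A boundary leg in state $d$ puts half a dimer on its site. Replacing this half dimer by a monomer, with the leg empty, multiplies the weight by $m/z\ge1/z$. We may therefore replace $\phi$ by $(|\phi^0|+z|\phi^d|,\,|\phi^1|)$, and Eq.~\eqref{legs} holds with $r(1+z)$ in place of $r$.

Second, all site norms change by $O(z)$. A site with three unmarked neighbors now has norm $O(z)$, while a site with four still has norm zero. We add $Cz$ to all pass weights and admit passes of three steps with weight $Cz$. Since $I_j\ge1/3$, the product of the weights still bounds the norm of a site that is passed several times, provided that $C$ is large enough. A pass still advances at most one unit around the cylinder. The matrix $N$ and the constants in Eq.~\eqref{budget} change by $O(z)$.

Third, the dimer term at the initial site $v$ is bounded directly by Eq.~\eqref{legs}. It adds $O(z)$ to the two final estimates in the proof of Lemma 2.

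Fourth, $e_0^{\otimes w}$ has no dimer components. However, every entry of $Me_0^{\otimes w}$ is at least $c^w$ for some $c=c(z)>0$. Its overlap with each dominating eigenvector, and hence that of $e_0^{\otimes w}$, is again bounded below by an exponential in $w$.

All the numerical inequalities used above hold with a positive margin. They therefore persist for $z\le z_0$, if $z_0$ is small enough. $\square$

\section{Correlation length}

Finally we prove Theorem 3(b), working on an $L\times w$ torus with even sides. For a set $P$ of slots, let $\Xi_P$ be the matching sum with these slots deleted, and put $G_P=\Xi_P/\Xi$. If $x$ and $y$ are slots of different sites, $2G_{xy}$ is the open-string ratio that defines $\xi$. For $x\in P\triangle Q$, exchanging two matchings along the alternating path that starts at $x$ gives
\begin{equation}
G_PG_Q\le\sum_{y\in P\triangle Q,\;y\ne x}G_{P\triangle\{x,y\}}\,G_{Q\triangle\{x,y\}}.\label{switch}
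\end{equation}

\emph{Elementary bounds.} Replacing the string by monomers bounds $G_{xy}$ by a sum over self-avoiding walks, with a factor $1/m$ per step. The connective constant of the square lattice is below $2.68$ \cite{PT}, so $\xi<\infty$ for $m>2.68$.

If $P$ consists of all slots of one site, or of two adjacent sites, then filling in monomers shows that $G_P\le1$. If $x$ and $y$ belong to adjacent sites, we can close the string into a loop, or replace it by two monomers if it is a single bond. This gives $G_{xy}\le\frac12(1+m^{-2})\le1$.

\emph{A uniform prefactor.} Let $A$ be the matrix of a column with one slot deleted. It is symmetric and nonnegative, and it exchanges the sectors. In an eigenbasis of $M$, put
\[
\hat G(n)=\Xi^{-1}\sum_{j,k}A_{jk}^2\,|\lambda_j|^{n-1}|\lambda_k|^{L-n-1},\qquad1\le n\le L-1 .
\]
By the Cauchy--Schwarz inequality, $G_{xy}\le\hat G(n)$ when $x$ and $y$ are $n$ columns apart. Equality holds for odd $n$ if they lie in the same row. The function $\hat G$ is log-convex and symmetric about $L/2$, and $\hat G(1)\le1$.

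Let $0<\kappa<1/\xi$, and let $n_*$ be the largest odd integer not exceeding $L/2$. On all large tori we have $\hat G(n_*)\le e^{-\kappa n_*}$. Interpolating between $1$ and $n_*$, and treating the other lattice direction in the same way, we obtain
\begin{equation}
G_{xy}\le e^{-\kappa(|x-y|-1)}.\label{decay}
\end{equation}

\emph{The splitting.} Each parity block of $M$ is irreducible. Indeed, one column can absorb all dimers and a second can join the loop bonds in pairs, leaving at most one, which can then be moved to any row. The two dominating eigenvectors are thus strictly positive, and the matrix element of $A$ between them is nonzero. Keep only this term in $\hat G(n_*)$, and use $\Xi\le3^w\max(\lambda_e,\lambda_o)^L$. Letting $L\to\infty$ gives $\sigma_w\ge\kappa$ for all large even $w$.

\emph{Dependence on the parameters.} Let $\partial$ be the derivative with respect to $m$ or to $z^2$. Then
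\[
\partial G_{xy}=\sum_P\big(G_{xyP}-G_{xy}G_P\big),
\]
where $P$ runs over the slot sets of single sites or of adjacent pairs of sites, respectively. The term $G_{xyP}$ is absent if $P$ contains $x$ or $y$. There are boundedly many such $P$, and each contributes at most $G_{xy}$. For the other $P$, Eq.~\eqref{switch} gives
\[
-\sum_{x'\in P}G_{yx'}\,G_{\{x\}\cup P\setminus x'}\;\le\;G_{xyP}-G_{xy}G_P\;\le\;\sum_{x'\in P}G_{xx'}\,G_{\{y\}\cup P\setminus x'} .
\]
If $P$ has four slots, apply Eq.~\eqref{switch} once more to the last factor on each side, with $Q=\emptyset$, and use the elementary bounds. In both cases,
\[
|G_{xyP}-G_{xy}G_P|\le\sum_{x',y'\in P}G_{xx'}G_{y'y}.
\]

Now let $\kappa<\min(1,1/\xi)$ at a given point of the region, and put $\chi=\sum_{y\ne x}G_{xy}\,e^{\kappa|x-y|/2}$. The last bound implies
\[
|\partial\chi|\le C(\chi+\chi^2)
\]
throughout the region, with $C$ independent of the torus. At the given point, Eq.~\eqref{decay} yields $\chi\le C'/\kappa^2$ on all large tori. Integration then gives $\chi\le2C'/\kappa^2$ within distance $c\kappa^2$ of that point, so $1/\xi\ge\kappa/2$ there.

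It follows that the set where $\xi<\infty$ is open, and that a point of it lies at distance at least $c\min(1,1/\xi)^2$ from the set where $\xi=\infty$. This proves Theorem 3(b). $\square$

\begin{thebibliography}{99}
\bibitem{CC} C. Castelnovo and C. Chamon, Phys. Rev. B \textbf{76}, 174416 (2007).
\bibitem{LLC} S. Li, W. Li, and Z. Chen, arXiv:1504.01566.
\bibitem{PKD} J. Pandey, S. Kundu, and K. Damle, arXiv:2610.16676.
\bibitem{PD} J. Pandey and K. Damle, arXiv:2612.16539.
\bibitem{Usoltcev} M. Usoltcev, Nguyen Hanh Dung, C. Wille, M. Rizzi, and A. Altland, arXiv:2609.40004.
\bibitem{Taggi} L. Taggi, arXiv:1806.09360.
\bibitem{CPS} L. Chayes, L. P. Pryadko, and K. Shtengel, arXiv:cond-mat/9910292.
\bibitem{CGHP} N. Crawford, A. Glazman, M. Harel, and R. Peled, arXiv:2001.11977.
\bibitem{FanWu} C. Fan and F. Y. Wu, Phys. Rev. B \textbf{2}, 723 (1970).
\bibitem{Nagle} J. F. Nagle, J. Math. Phys. \textbf{9}, 1007 (1968).
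\bibitem{ChCh} M. Chertkov and V. Y. Chernyak, Phys. Rev. E \textbf{73}, 065102(R) (2006).
\bibitem{Midha} S. Midha, G. M. Sommers, J. Tindall, and D. A. Abanin, arXiv:2604.03228.
\bibitem{Tutte} W. T. Tutte, Canad. J. Math. \textbf{6}, 347 (1954).
\bibitem{HL} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. \textbf{25}, 190 (1972).
\bibitem{ALW} M. Aizenman, M. La\'inz Valc\'azar, and S. Warzel, arXiv:1609.02824.
\bibitem{PE} I. Peschel and V. J. Emery, Z. Phys. B \textbf{43}, 241 (1981).
\bibitem{Baxter} R. J. Baxter, J. Phys. A \textbf{17}, L911 (1984).
\bibitem{GJ} J. Glimm and A. Jaffe, Phys. Rev. D \textbf{10}, 536 (1974).
\bibitem{HLRU} L. Heeney, M. Lis, K. Ryan, and D. Ueltschi, arXiv:2612.37706.
\bibitem{AASV} Y. Alimohammadi, N. Anari, K. Shiragur, and T.-D. Vuong, arXiv:2102.02708.
\bibitem{AJKPV} N. Anari, V. Jain, F. Koehler, H. T. Pham, and T.-D. Vuong, arXiv:2106.04105.
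\bibitem{Dobrushin} R. L. Dobrushin, Amer. Math. Soc. Transl. Ser. 2 \textbf{177}, 59 (1996).
\bibitem{PT} A. P\"onitz and P. Tittmann, Electron. J. Combin. \textbf{7}, R21 (2000).
\end{thebibliography}

\end{document}
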